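\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand\ep{\varepsilon}
\newcommand\B{\mathcal B}
\newcommand\ud{\underline}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the spreading-vanishing dichotomy\\[1mm]
for the prey-predator model with a free boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We give a short proof of M.~X.~Wang's spreading-vanishing dichotomy for the Lotka-Volterra prey-predator system with a common free boundary. One integration against $\sinh kx$ or $\cosh kx$ bounds both populations by the distance that the front has still to travel. Hence a bounded front forces extinction. The argument needs no uniform regularity estimate, no decay of the front speed and no compactness. The spreading case is reduced to a shooting lemma for an ordinary differential equation. Other weights give the criteria for spreading and vanishing, and the upper bound on the spreading speed without any hypothesis on traveling waves.

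\noindent{\bf Keywords:} Prey-predator model; Stefan condition; Spreading and vanishing; Weighted mass; Shooting method.

\noindent{\bf AMS subject classifications:} 35K51, 35R35, 35B40, 92D25.
\end{quote}

\section{Introduction}

When a prey and its predator enlarge their habitat together, one wants to know whether they can survive although the habitat stays bounded. Wang \cite{W} answered this question for the model
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-u_{xx}=u(1-u-av), &t>0,\ \ 0<x<h(t),\\[1mm]
v_t-dv_{xx}=v(c-v+bu), &t>0,\ \ 0<x<h(t),\\[1mm]
\B u=\B v=0, &t>0,\ \ x=0,\\[1mm]
u=v=0,\ \ h'(t)=-\mu(u_x+\rho v_x),\quad &t>0,\ \ x=h(t),\\[1mm]
h(0)=h_0,\ \ u=u_0,\ \ v=v_0, &t=0,\ \ 0\le x\le h_0.
\end{array}\right.
\end{equation}
The problem is called (DFB) if $\B w=w|_{x=0}$, and (NFB) if $\B w=w_x|_{x=0}$. The constants $a,b,c,d,\mu,\rho,h_0$ are positive. The functions $u_0,v_0\in C^2([0,h_0])$ are positive in $(0,h_0)$, vanish at $h_0$, and satisfy $\B u_0=\B v_0=0$.

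Our statements concern the global classical solution of \eqref{P}. Its existence and uniqueness are standard (see \cite{DL1,GW} and \cite[Theorem 1.1]{W}) and are taken for granted. Thus $h$ is $C^1$, and $u,v$ are continuous for $t\ge0$ and $C^{1,2}$ up to the lateral boundary for $t>0$. We extend $u,v$ by zero to $x>h(t)$. The maximum principle gives
\[
0<u\le M_1:=\max\{1,\|u_0\|_\infty\},\qquad
0<v\le\max\{c+bM_1,\|v_0\|_\infty\}
\]
for $0<x<h(t)$. By the Hopf lemma, $u_x,v_x<0$ at $x=h(t)$ for $t>0$. So $h$ increases strictly to a limit $h_\infty\le\infty$.

The main theorem of \cite{W} is the following dichotomy \cite[Theorems 3.2--3.5]{W}. If $h_\infty<\infty$, then $u$ and $v$ tend to zero uniformly. If $h_\infty=\infty$, then they behave as stated in Theorems \ref{tN} and \ref{tD} below. It is complemented by criteria for the two alternatives \cite[Theorems 5.1, 5.2]{W} and by a bound on the speed \cite[Theorem 6.1]{W}. We prove all of these results.

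The central point is the vanishing case. The proofs known to us first straighten the boundary and use parabolic estimates, uniform in time, to bound the gradients and to show that $h'(t)\to0$. They then argue by contradiction in one of two ways. In \cite{W}, following Wang and Zhao \cite{WZ1}, a sequence of lower solutions with moving supports is constructed to show that $\limsup h'>0$; see also \cite{WZ2,WZh}. The shorter way, used by Du and Lin \cite{DL2} and in \cite[Lemma 4.2]{WND}, extracts a limit of time translates and applies the Hopf lemma to it. The recent discussion in \cite{YZ} also rests on $h'\to0$ and the Hopf lemma.

We avoid both stages by using the integrability of $h'$, which is just the hypothesis $h_\infty<\infty$. Against a sufficiently convex weight, diffusion outweighs any bounded death rate. The weighted mass $I$ of either species then satisfies $(I+Ah)'\ge I$ for a constant $A$, and this forces $I\to0$.

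Integral identities are classical for Stefan problems. The weights $1$ and $x$ underlie the conditions for spreading in \cite[Lemma 3.7]{DL1} and \cite[Proposition 4.8]{KY}, and testing with an eigenfunction goes back to Kaplan \cite{Kap}. We have not seen the convex weight used for the vanishing theorem. The comparison with the heat kernel is as in \cite[Lemma 3.1]{DLou}. Shooting, Wronskians and barriers made of multiples of a steady state are familiar tools. A barrier obtained from an initial value problem appears in \cite[Proposition 2.3]{WZ2}.

Section 2 treats the logistic equation in the half line, which is needed only for the spreading case. Section 3 proves the dichotomy, and its first subsection can be read at once. Section 4 contains the criteria and Section 5 the bound on the speed. Section 6 closes with some comments.

\section{The logistic equation in the half line}

Let $D>0$, and let $F\in C([0,\infty))$ satisfy $0<\inf F\le S:=\sup F<\infty$. Consider
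\begin{equation}\label{E}
-DW''=W\big(F(x)-W\big),\quad x>0;\qquad \B W=0.
\end{equation}
For $p>0$, let $W_p$ be the maximal solution with $(W,W')(0)=(0,p)$ for (DFB), and $(W,W')(0)=(p,0)$ for (NFB). On compact intervals, $W_p$ depends continuously in $C^1$ on $p$ and $F$. Its zeros are simple.

\begin{lem}\label{lshoot}
There is $p^*>0$ such that $0<W_{p^*}\le S$ in $(0,\infty)$. If $p<p^*$, then $W_p$ has a positive zero. If $p>p^*$, then $W_p$ is positive for $x>0$ and unbounded.
\end{lem}

\begin{proof}
Call $p$ \emph{low} if $W_p$ has a positive zero, and \emph{high} if $W_p$ exceeds $S$ before having one. In the second case $W_p>S$ and $W_p'\ge0$ at some point, and from there on $W_p$ is strictly convex, increasing and unbounded. So the low and the high values form disjoint open sets.

As $p\to0$, $W_p/p$ tends locally uniformly to a nonzero solution of $-DZ''=FZ$, which changes sign by Sturm's theorem. Hence small $p$ are low. Large $p$ are high, because $|W_p''|\le S^2/D$ as long as $0\le W_p\le S$. By connectedness some $p^*$ is neither, that is, $0<W_{p^*}\le S$ in $(0,\infty)$.

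For $p>q$, put $Q=W_p'W_q-W_pW_q'$. As long as both solutions exist and $W_q>0$,
\[
Q(0)=0,\qquad DQ'=W_pW_q(W_p-W_q),\qquad (W_p/W_q)'=Q/W_q^2 .
\]
The ratio $W_p/W_q$ starts at $p/q>1$. While it exceeds $1$ we have $Q>0$, so it keeps increasing. Thus no $p>p^*$ is low and no $q<p^*$ is high.

It remains to exclude two values $p>q$ that are neither low nor high. In that case $W_p,W_q$ and their second derivatives are bounded, hence so are their first derivatives and $Q$. Since $DQ'\ge(p/q-1)W_q^3$, the Lipschitz function $W_q^3$ is integrable, and so $W_q\to0$. By \eqref{E}, $W_q$ is then eventually concave. But a positive concave function on a half line cannot tend to zero.
\end{proof}

We write $\Theta_D[F]=W_{p^*}$ for the unique bounded positive solution of \eqref{E}. For a function $g(t,x)$, we write $g\preceq F$ if
\[
\limsup_{t\to\infty}\,\max_{0\le x\le l}\big(g(t,x)-F(x)\big)\le0\quad\text{for every } l>0,
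\]
and $g\succeq F$ if $-g\preceq-F$.

\begin{prop}\label{pstab}
Let $h(t)\to\infty$, let $f(t,x)$ be bounded and continuous, and let $w$ be a bounded positive classical solution of
\[
w_t-Dw_{xx}=w(f-w),\quad t>0,\ \ 0<x<h(t);\qquad \B w=0.
\]
If $f\preceq F$, then $w\preceq\Theta_D[F]$. If $f\succeq F$, then $w\succeq\Theta_D[F]$.
\end{prop}

\begin{proof}
Fix $L,\eta>0$. Let $W_{p,\delta}$ be defined as $W_p$, with $F+\delta$ in place of $F$. We only use $(p,\delta)$ so near $(p^*,0)$ that $W_{p,\delta}$ is positive in $(0,L]$ and differs there from $\Theta_D[F]$ by less than $\eta$. For $W=W_{p,\delta}$ and $z=\theta(t)W(x)$,
\begin{equation}\label{bar}
z_t-Dz_{xx}-z(f-z)=z\big[\theta'/\theta+\delta+F-f+(\theta-1)W\big].
\end{equation}
Given $\ep>0$, a time $T$ and a value $\theta(T)>0$, we let $\theta(t)$ tend monotonically to $1$, so slowly that $|\theta'|\le\ep\theta$.

Suppose that $f\preceq F$. Fix $p>p^*$. By Lemma \ref{lshoot}, there are $l>L$ and a small $\ep>0$ such that $W=W_{p,2\ep}$ is positive in $(0,l]$ and $W(l)>\sup w$. Choose $T$ so that $h>l$ and $f\le F+\ep$ on $[0,l]$ for $t\ge T$. Choose $\theta(T)>1$ so that $z(T,\cdot)\ge w(T,\cdot)$ on $[0,l]$. The bracket in \eqref{bar} is nonnegative, so $w\le z$ in $[T,\infty)\times[0,l]$.

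Suppose that $f\succeq F$. Fix $p<p^*$. For small $\ep>0$, $W=W_{p,-2\ep}$ has a first positive zero $l>L$. Choose $T$ so that $h>l$ and $f\ge F-\ep$ on $[0,l]$ for $t\ge T$. By positivity and the Hopf lemma at $x=0$, we can choose $\theta(T)\in(0,1)$ so that $z(T,\cdot)\le w(T,\cdot)$ on $[0,l]$. The bracket is now nonpositive, so $w\ge z$ in $[T,\infty)\times[0,l]$.

In both cases $z\to W$ uniformly as $t\to\infty$, and $L,\eta$ are arbitrary.
\end{proof}

\section{Long time behavior and the dichotomy}

From now on $(w,D,f)$ denotes either $(u,1,1-av)$ or $(v,d,c+bu)$. Then
\begin{equation}\label{w}
w_t-Dw_{xx}=w(f-w),\qquad |f-w|\le K,\qquad -Dw_x(t,h(t))\le\frac\nu\mu\,h'(t),
\end{equation}
where $\nu=\max\{1,d/\rho\}$ and $K$ does not depend on $\mu$. If $\psi\in C^2$ and $\B\psi=0$, two integrations by parts give
\begin{equation}\label{id}
\frac{\rm d}{{\rm d}t}\int_0^{h}w\psi\,{\rm d}x
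=Dw_x(t,h)\psi(h)+\int_0^{h}\big[D\psi''+(f-w)\psi\big]w\,{\rm d}x .
\end{equation}

\subsection{Vanishing case ($h_\infty<\infty$)}

\begin{theo}\label{tV}
For {\rm(DFB)} and {\rm(NFB)}, if $h_\infty<\infty$, then there is a constant $C$ such that
\[
\|u(t+1,\cdot)\|_\infty+\|v(t+1,\cdot)\|_\infty\le C\big(h_\infty-h(t)\big),\qquad t\ge0.
\]
In particular, $u$ and $v$ tend to zero uniformly as $t\to\infty$.
\end{theo}

\begin{proof}
Let $k=\sqrt{(K+1)/D}$. Take $\psi=\sinh kx$ for (DFB) and $\psi=\cosh kx$ for (NFB). Put $I(t)=\int_0^{h(t)}w\psi\,{\rm d}x$ and $A=\nu\psi(h_\infty)/\mu$. By \eqref{w} and \eqref{id},
\[
(I+Ah)'\ge I\ge0 .
\]
As $I+Ah$ is bounded, it converges, and $I$ is integrable over $(0,\infty)$. Since $h$ converges, so does $I$, and its limit must be $0$. Thus $I+Ah$ increases to $Ah_\infty$, which means that
\begin{equation}\label{key}
I(t)\le A\big(h_\infty-h(t)\big),\qquad t\ge0 .
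\end{equation}

Now compare $w$ with the solution of $z_t=Dz_{xx}+Kz$, $\B z=0$, in the half line, which equals $w$ at time $t$. With $\Gamma(x)=(4\pi D)^{-1/2}{\rm e}^{-x^2/(4D)}$, we get
\[
w(t+1,x)\le{\rm e}^K\int_0^{h(t)}\big[\Gamma(x-y)\mp\Gamma(x+y)\big]w(t,y)\,{\rm d}y\le CI(t).
\]
Indeed, the bracket is at most $2y\|\Gamma'\|_\infty$ for (DFB), where the sign is minus, and at most $2\|\Gamma\|_\infty$ for (NFB). In both cases it is at most a constant times $\psi(y)$.
\end{proof}

\subsection{Spreading case ($h_\infty=\infty$)}

\begin{theo}\label{tN}
For {\rm(NFB)}, if $h_\infty=\infty$, then locally uniformly in $[0,\infty)$,
\[
\lim_{t\to\infty}(u,v)=
\begin{cases}
\left(\dfrac{1-ac}{1+ab},\ \dfrac{b+c}{1+ab}\right)&\text{if } ac<1 \text{ and } ab<1,\\[3mm]
(0,c)&\text{if } ac\ge1 .
\end{cases}
\]
\end{theo}

\begin{proof}
For $w=u,v$, let $w^+$ be the least constant with $w\preceq w^+$, and $w^-$ the greatest with $w\succeq w^-$. Then $0\le w^-\le w^+<\infty$. For (NFB) we have $\Theta_D[F]=F$ whenever $F$ is a positive constant. So Proposition \ref{pstab} gives
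\[
(1-av^+)_+\le u^-\le u^+\le(1-av^-)_+,\qquad c+bu^-\le v^-\le v^+\le c+bu^+,
\]
where $s_+=\max\{s,0\}$. (To bound $u^+$, take $F=(1-av^-)_++\ep$ and let $\ep\to0$.)

If $ac\ge1$, then $v^-\ge c$ yields $u^+=0$, and hence $v^\pm=c$. If $ab<1$, then
\[
u^+-u^-\le a(v^+-v^-)\le ab(u^+-u^-)
\]
shows that $u^+=u^-=:U$ and $v^+=v^-=:V$. These satisfy $U=(1-aV)_+$ and $V=c+bU$. When $ac<1$, the only solution is the stated one.
\end{proof}

\begin{theo}\label{tD}
For {\rm(DFB)}, let $h_\infty=\infty$ and $a(b+c)<1$. Define
\[
\bar u=\Theta_1[1],\quad \bar v=\Theta_d[c+b\bar u],\quad
\ud u=\Theta_1[1-a\bar v],\quad \ud v=\Theta_d[c+b\ud u].
\]
Then, locally uniformly in $[0,\infty)$,
\[
\ud u\le\liminf_{t\to\infty}u\le\limsup_{t\to\infty}u\le\bar u,\qquad
\ud v\le\liminf_{t\to\infty}v\le\limsup_{t\to\infty}v\le\bar v .
\]
\end{theo}

These four functions are the ones in \cite[Theorem 3.5]{W}, being the bounded positive solutions of the same problems.

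\begin{proof}
By Lemma \ref{lshoot}, $\bar u\le1$ and $\bar v\le b+c$. So $\inf(1-a\bar v)>0$, and all four functions are defined. Starting from $1-av\le1$, four applications of Proposition \ref{pstab} give in turn $u\preceq\bar u$, $v\preceq\bar v$, $u\succeq\ud u$ and $v\succeq\ud v$.
\end{proof}

\section{Criteria for spreading and vanishing}

Let $\omega=\pi$ and $\phi_l(x)=\sin(\omega x/l)$ for (DFB). Let $\omega=\pi/2$ and $\phi_l(x)=\cos(\omega x/l)$ for (NFB). Put
\[
\Lambda=\omega\min\big\{1,\sqrt{d/c}\big\}.
\]

\begin{theo}\label{tL}
If $h_\infty<\infty$, then $h_\infty\le\Lambda$. In particular, $h_0\ge\Lambda$ implies $h_\infty=\infty$.
\end{theo}

\begin{proof}
Suppose that $\Lambda<l<h_\infty<\infty$. Then $(\omega/l)^2<1$ or $d(\omega/l)^2<c$. Take $w=u$ or $w=v$ accordingly. For large $t$ we have $h>l$ and, by Theorem \ref{tV}, $f-w\ge D(\omega/l)^2$. Hence
\[
\frac{\rm d}{{\rm d}t}\int_0^lw\phi_l\,{\rm d}x
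=-Dw(t,l)\phi_l'(l)+\int_0^l\big[f-w-D(\omega/l)^2\big]w\phi_l\,{\rm d}x\ge0 .
\]
The positive quantity $\int_0^lw\phi_l\,{\rm d}x$ therefore does not tend to zero, contrary to Theorem \ref{tV}.
\end{proof}

We now fix all data except $\mu$.

\begin{lem}\label{lmu}
Let $h_0<\Lambda$. Then $h_\infty=\infty$ for all large $\mu$, and $h_\infty\le\Lambda$ for all small $\mu$.
\end{lem}

\begin{proof}
If $h_\infty<\infty$, then Theorem \ref{tL} and \eqref{key}, with $w=v$ and $t=0$, give
\[
\mu\int_0^{h_0}v_0\psi\,{\rm d}x\le\nu\psi(\Lambda)(\Lambda-h_0).
\]
As $\psi$ does not depend on $\mu$, this fails for large $\mu$.

Next use \eqref{id} with the weight $\phi=\phi_\Lambda$, for which $\phi''=-\max\{1,c/d\}\phi$. Add $b$ times the identity for $u$ to $a$ times the identity for $v$. The terms in $uv$ cancel. With $\kappa=\min\{b,ad/\rho\}$ we obtain, as long as $h\le\Lambda$,
\[
\frac{\rm d}{{\rm d}t}\int_0^h(bu+av)\phi\,{\rm d}x
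\le(bu_x+adv_x)(t,h)\,\phi(h)\le-\frac\kappa\mu\,\phi(h)h'.
\]
If $h$ reaches $\Lambda$, integration in time yields
\[
\kappa\int_{h_0}^\Lambda\phi\,{\rm d}x\le\mu\int_0^{h_0}(bu_0+av_0)\phi\,{\rm d}x .
\]
This fails for small $\mu$.
\end{proof}

To cover the endpoint $\mu=\mu^*$ in Theorem \ref{tmu}, we need continuous dependence on $\mu$. This is usually quoted as standard. We include a proof by the classical $L^1$ method based on Kato's inequality \cite{Kato}.

\begin{lem}\label{lcont}
For each $t$, the value $h(t)$ is a continuous function of $\mu>0$.
\end{lem}

\begin{proof}
Let $(u_i,v_i,h_i)$ correspond to $\mu_i$, $i=1,2$. Put $\sigma=\sgn(h_1-h_2)$ and $z=w_1-w_2$, where $w=u$ or $v$. With $z_{xx}$ understood pointwise, we have
\begin{equation}\label{kato}
\int_0^\infty\sgn(z)z_{xx}\,{\rm d}x\le\sigma\big[w_{1x}(t,h_1)-w_{2x}(t,h_2)\big].
\end{equation}
To see this, assume by symmetry that $h_1\ge h_2$. Integrate $\tanh(z/\ep)z_{xx}$ by parts over $(0,h_2)$ and let $\ep\to0$. This interval contributes at most $\sigma[w_{1x}(t,h_2)-w_{2x}(t,h_2)]$. The interval $(h_2,h_1)$ contributes $\sigma[w_{1x}(t,h_1)-w_{1x}(t,h_2)]$, and \eqref{kato} follows.

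The function
\[
E(t)=\int_0^\infty\Big(|u_1-u_2|+\frac\rho d|v_1-v_2|\Big){\rm d}x+\frac{|h_1-h_2|}{\mu_1}
\]
is continuous, vanishes at $t=0$, and is locally Lipschitz for $t>0$. The reaction terms are Lipschitz on the range of the solutions. So \eqref{kato} and the free boundary conditions give, for almost every $t$,
\[
E'\le CE+\sigma\Big(\frac{h_2'}{\mu_2}-\frac{h_1'}{\mu_1}\Big)+\sigma\,\frac{h_1'-h_2'}{\mu_1}
\le CE+\Big|\frac1{\mu_2}-\frac1{\mu_1}\Big|h_2',
\]
with $C$ independent of $\mu_1,\mu_2$. Gronwall's inequality yields $|h_1(t)-h_2(t)|\le{\rm e}^{Ct}|\mu_1/\mu_2-1|\,h_2(t)$.
\end{proof}

\begin{theo}\label{tmu}
Let $h_0<\Lambda$. There are $\mu^*\ge\mu_*>0$ such that $h_\infty=\infty$ for $\mu>\mu^*$, while $h_\infty\le\Lambda$ for $\mu\le\mu_*$ and for $\mu=\mu^*$.
\end{theo}

\begin{proof}
The set $\Sigma=\{\mu>0: h(t)\le\Lambda\text{ for all }t\}$ is closed in $(0,\infty)$ by Lemma \ref{lcont}. By Lemma \ref{lmu}, it is bounded and contains all small $\mu$. Take $\mu^*=\max\Sigma$ and $\mu_*=\max\{m:(0,m]\subset\Sigma\}$, and apply Theorem \ref{tL}.
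\end{proof}

\begin{remark}
The explicit conditions for spreading in \cite[Lemma 5.1]{W} can also be recovered. Let $h_\infty<\infty$, and take $\psi=x$ for (DFB) and $\psi=1$ for (NFB). Let $G$ be smooth, concave and nondecreasing, with $G(s)=s$ for $s\le c/2$ and $G$ constant for $s\ge c$. Then $G(v)_t-d\,G(v)_{xx}\ge v(c-v){\bf 1}_{\{v\le c/2\}}$. Multiply by $\psi$, integrate in $x$ and $t$, and let $G(s)\to\min\{s,c\}$. Theorems \ref{tV} and \ref{tL} give
\[
\int_0^{h_0}\min\{v_0,c\}\,\psi\,{\rm d}x<\frac d{\mu\rho}\int_{h_0}^\Lambda\psi\,{\rm d}x .
\]
Since $\min\{v_0,c\}\ge v_0/\max\{1,\|v_0\|_\infty/c\}$, this implies that lemma. (In its formula for (NFB), we read $\sqrt{c/d}$ as a misprint for $\sqrt{d/c}$.)
\end{remark}

\section{An upper bound for the spreading speed}

In \cite[Theorem 6.1]{W} the next estimate is obtained under a hypothesis on the traveling waves of an auxiliary system. A moving weight makes that hypothesis unnecessary.

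\begin{theo}
For {\rm(DFB)} and {\rm(NFB)},
\[
\limsup_{t\to\infty}\frac{h(t)}t\le2\max\big\{1,\sqrt{cd}\big\}.
\]
\end{theo}

\begin{proof}
Fix $s>r>2\max\{1,\sqrt{cd}\}$. Since $u_t-u_{xx}\le u$, comparison gives $u\le C{\rm e}^{2t-x}$. So there is $T>0$ such that $c+bu\le r^2/(4d)$ for $t\ge T$ and $x\ge rt$. The function ${\rm e}^{-r(x-rt)/(2d)}$ solves $z_t-dz_{xx}=r^2z/(4d)$. By the maximum principle, a large multiple of it dominates $v$ in $\{t\ge T,\ rt\le x\le h(t)\}$. With $\gamma=\min\{1,r/(2d)\}$ we thus have
\[
u+v\le C{\rm e}^{-\gamma(x-rt)},\qquad t\ge T,\ \ x\ge rt .
\]
Repeat the calculation \eqref{id} with $\psi=(x-st)_+^3$. As $\psi_t\le0$, we get for $t\ge T$
\[
\frac{\rm d}{{\rm d}t}\int_0^h\Big(u+\frac\rho dv\Big)\psi\,{\rm d}x+\frac1\mu(h-st)_+^3h'
\le C\int_{st}^\infty(\psi+\psi_{xx})(u+v)\,{\rm d}x\le C{\rm e}^{-\gamma(s-r)t}.
\]
Hence $(h-st)_+^3h'$ is integrable over $(T,\infty)$. Since $\big[(h-st)_+^4\big]'\le4(h-st)_+^3h'$, the function $h-st$ is bounded above. As $s$ is arbitrary, the theorem follows.
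\end{proof}

\section{Discussion}

We have recovered the dichotomy of \cite{W} and its criteria under the original hypotheses, for both boundary conditions.

(i) If $h_\infty<\infty$, then $h_\infty\le\Lambda$ and both species die out, at least as fast as the front approaches its limit. This happens when $h_0<\Lambda$ and $\mu\le\mu_*$ or $\mu=\mu^*$.

(ii) If $h_0\ge\Lambda$, or if $h_0<\Lambda$ and $\mu>\mu^*$, then $h_\infty=\infty$ and Theorems \ref{tN} and \ref{tD} apply.

No comparison principle for free boundary problems was used. Moreover, the proof of Theorem \ref{tV} does not depend on the form of the interaction. It applies to each bounded nonnegative component of any system with these boundary conditions, provided that its growth rate per capita is bounded and its flux at the front is at most a multiple of $h'$. In particular it covers the competition models of \cite{GW,WZ2}. Like \cite{W}, the present argument does not decide whether $\mu_*=\mu^*$.

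\end{document}
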